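\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\f}{\varphi}
\newcommand{\bff}{\bar\varphi}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\minmax}{minmax}
\DeclareMathOperator{\levels}{levels}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\zeros}{zeros}
\DeclareMathOperator{\stair}{stair}
\DeclareMathOperator{\rmin}{rmin}
\DeclareMathOperator{\iso}{iso}

\title{Enumerating \tpt-free posets and ascent sequences\\ by the multiplicities of all letters}
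\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unlabeled \tpt-free posets are encoded by ascent sequences, and the minimal elements of a poset correspond to the occurrences of the letter $0$. Kitaev and Remmel found the generating function for these posets by size, number of minimal elements and three other statistics. We extend their theorem from the letter $0$ to all letters. Our formula keeps their five statistics and also records, for every $r\ge0$, the number of letters occurring exactly $r$ times. It contains the later enumerations by repeated entries and by indistinguishable elements. It also gives the generating function for ascent sequences in which no letter occurs more than $k$ times, which was an open problem already for $k=2$, the case of $000$-avoiding sequences. A second form of the formula converges as a series in the size, and generalizes the second theorem of Kitaev and Remmel. Finally, we count \tpt-free posets by the sizes of all their levels, and we discuss right-to-left minima.
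\end{abstract}

\section{Introduction}

A poset is \emph{\tpt-free} if no four of its elements induce two disjoint $2$-element chains. All our posets are finite and unlabeled. The strict down-sets $D(p)=\{q:q<p\}$ of a non-empty \tpt-free poset $P$ form a chain $\emptyset=D_0\subset D_1\subset\dots\subset D_a$, and $p$ has \emph{level} $i$ if $D(p)=D_i$. We put $\levels(P)=a$. We write $\min(P)$ for the number of minimal elements, $\minmax(P)$ for the lowest level that contains a maximal element, and $\lds(P)$ for $|D_1|$, with $\lds(P)=0$ for an antichain.

An \emph{ascent} of a word $w=w_1\dots w_n$ is an index $i$ with $w_i<w_{i+1}$, and $\asc(w)$ is the number of ascents. The word is an \emph{ascent sequence} if $w_1=0$ and $0\le w_i\le1+\asc(w_1\dots w_{i-1})$ for $i\ge2$. Let $\A$ be the set of ascent sequences, including the empty one. Bousquet-M\'elou et al.~\cite{BCDK} gave a bijection between $\A$ and \tpt-free posets, and showed that both have the generating function
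\begin{equation}\label{fish}
\sum_{n\ge0}\prod_{i=1}^n\bigl(1-(1-t)^i\bigr).
\end{equation}
Kitaev and Remmel~\cite[Theorem 4]{KR} computed the refinement
\begin{equation}\label{KRG}
\sum_P t^{\size(P)}u^{\levels(P)}v^{\minmax(P)}z^{\min(P)}x^{\lds(P)}.
\end{equation}
On ascent sequences these five statistics are $\length$, $\asc$, the last letter $\last$, the number of zeros $\zeros$, and the number $\run$ of zeros before the first non-zero letter ($\run=0$ if there is no such letter). One cannot put $u=1$ in their formula, and they proved separately~\cite[Theorem 8]{KR} that
\begin{equation}\label{KRP}
\sum_P t^{\size(P)}z^{\min(P)}=1+\sum_{n\ge0}\frac{zt}{(1-zt)^{n+1}}\prod_{i=1}^n\bigl(1-(1-t)^i\bigr).
\end{equation}

Several further statistics have been treated since. Dukes et al.~\cite{DKRS} took indistinguishable elements into account, and Jel\'inek~\cite{Jel} counted minimal and maximal elements together. Fu et al.~\cite{FJLYZ} found the joint distribution of $\length$, $\asc$, $\zeros$, the number of distinct letters, and
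\[
\stair(w)=\text{the largest $p$ such that $w$ begins with }0,1,\dots,p-1,
\]
which they call $\mathsf{max}$. Jin and Schlosser~\cite{JS} brought in the number $\rmin$ of right-to-left minima. The formulas of \cite{FJLYZ,JS} do not contain $\last$. They detect whether a non-zero letter occurs, but not how often. In particular they do not count the ascent sequences in which every letter occurs at most twice. These are the $000$-avoiding sequences of Duncan and Steingr\'imsson~\cite{DS}. Conway et al.~\cite{CCEG} gave a polynomial time algorithm for counting them, and list their generating function as unknown; see also~\cite[A202058]{OEIS}.

In this paper we keep track of the multiplicities of all letters. Let $m_i(w)$ be the number of occurrences of $i$ in $w$. No letter of an ascent sequence $w$ exceeds $\asc(w)$, so we take variables $\f_0,\f_1,\f_2,\dots$ and define
\begin{equation}\label{Gdef}
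G=\sum_{w\in\A}v^{\last(w)}x^{\run(w)}y^{\stair(w)}z^{\zeros(w)}\prod_{i=1}^{\asc(w)}\f_{m_i(w)},
\end{equation}
where the empty word contributes $1$. The series \eqref{KRG} is the case $y=1$, $\f_r=ut^r$, with $zt$ in place of $z$. Our main result, Theorem~\ref{main}, is an explicit formula for $G$ as a double sum.

The formula is built from one sequence. Let $h_r$ be the complete homogeneous symmetric polynomial of degree $r$, and put
\begin{equation}\label{xi}
\xi_0=\f_0,\qquad \xi_s=\sum_{r\ge0}\f_r\,h_r(1-\xi_0,\dots,1-\xi_{s-1})\quad(s\ge1).
\end{equation}
The simplest case of our results, in which $0$ is weighted like any other letter, is
\begin{equation}\label{Mform}
M:=1+\sum_{\emptyset\ne w\in\A}\ \prod_{i=0}^{\asc(w)}\f_{m_i(w)}=\sum_{s\ge0}(1-\xi_s)\,\xi_1\xi_2\cdots\xi_s .
\end{equation}
For $\f_r=ut^r$, the $\xi_s$ are the iterates of the kernel substitution used in \cite{BCDK,KR}. Our proof follows the same plan of iterating a functional equation, but the substitution now acts on the whole sequence $(\f_r)$.

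Section~\ref{sec:seq} recalls the bijection of \cite{BCDK} and solves a recurrence in which each letter has its own variable. Section~\ref{sec:main} contains the formula for $G$. Section~\ref{sec:spec} treats special cases, among them bounded multiplicities. In Section~\ref{sec:size} we rewrite our sums so that $\f_0=1$ may be substituted, which generalizes \eqref{fish} and \eqref{KRP}. Since $\min(P)$ is also the size of level $0$, there is a second natural extension of \eqref{KRG}, to the sizes of all levels. We give it in Section~\ref{sec:levels}. In Section~\ref{sec:rmin} we add right-to-left minima, for which we obtain only a formula with an unbounded number of summations.

\section{\tpt-free posets and ascent sequences}\label{sec:seq}

The bijection of \cite[Section 3]{BCDK} reads an ascent sequence from left to right. The first letter gives a one-element poset. If the current poset $P$ has down-sets $D_0\subset\dots\subset D_a$ and the next letter is $i$, then a new maximal element is added as follows.
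\begin{enumerate}
\item If $i\le\minmax(P)$, its down-set is $D_i$.
\item If $i=a+1$, its down-set is all of $P$.
\item Otherwise its down-set is $D_i$, and the maximal elements of $P$ on levels less than $i$ are put below all elements of $P$ on levels at least $i$.
\end{enumerate}
The bijection takes $(\length,\asc,\last,\zeros)$ to $(\size,\levels,\minmax,\min)$; see \cite{BCDK} and \cite[Lemma 1]{KR}. The set $D_1$ is created by the first non-zero letter and is not changed afterwards. So $\run$ goes to $|D_1|$, and our definition of $\lds$ agrees with that of \cite{KR}. The number $m_i(w)$ counts the elements that enter the poset on level $i$.

We first give each letter $i$ its own variable $z_i$, and give $w$ the weight $y^{\stair(w)}\prod_iz_i^{m_i(w)}$. The \emph{staircase} $01\dots a$ has weight
\[
S_a=y^{a+1}z_0z_1\cdots z_a .
\]
Let $F_{a,\ell}$ be the total weight of the ascent sequences, other than the staircase, with $a$ ascents and last letter $\ell$. It is zero unless $0\le\ell\le a$.

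Such a sequence has the form $w'\ell$ with $w'$ non-empty and $\stair(w'\ell)=\stair(w')$. Either $w'$ has $a$ ascents and ends in a letter $j\ge\ell$, or it has $a-1$ ascents, ends in a letter $j<\ell$, and is not a staircase. Conversely, each such $w'$ may be followed by $\ell$, because $\ell\le a$. Hence
\begin{equation}\label{system}
F_{a,\ell}=z_\ell H_{a,\ell}\quad(0\le\ell\le a),\qquad\text{where}\quad
H_{a,\ell}=S_a+\sum_{j\ge\ell}F_{a,j}+\sum_{j<\ell}F_{a-1,j}.
\end{equation}
We also use this definition of $H_{a,\ell}$ for $\ell=a+1$. With $A_{-1}=S_{-1}=0$, put
\begin{equation}\label{AC}
A_a=H_{a,0},\qquad C_k=H_{k,k+1}=S_k-S_{k-1}+A_{k-1}.
\end{equation}
Then $A_a$ is the total weight of the non-empty ascent sequences with $a$ ascents, and $A_k$ and $C_k$ involve no $z_i$ with $i>k$. Let $X$ be a new variable, and let $\lambda_i=1-(1-X)z_i$.

\begin{lemma}\label{key}
For $0\le\ell\le a$,
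\[
H_{a,\ell}=\sum_{k=\ell}^a\,[X^{a-k}]\,\frac{C_k}{\lambda_\ell\lambda_{\ell+1}\cdots\lambda_k}.
\]
\end{lemma}

\begin{proof}
By \eqref{system},
\begin{equation}\label{step}
H_{a,\ell+1}=H_{a,\ell}-F_{a,\ell}+F_{a-1,\ell}\qquad(0\le\ell\le a).
\end{equation}
Let $H_\ell(X)=\sum_{a\ge\ell}H_{a,\ell}X^a$. Multiply \eqref{step} by $X^a$ and sum over $a\ge\ell$. Since $F_{\ell-1,\ell}=0$, we get
\[
C_\ell X^\ell+H_{\ell+1}(X)=(1-z_\ell+Xz_\ell)H_\ell(X)=\lambda_\ell H_\ell(X).
\]
As $X^k$ divides $H_k(X)$, iteration gives $H_\ell(X)=\sum_{k\ge\ell}C_kX^k/(\lambda_\ell\cdots\lambda_k)$.
\end{proof}

\section{Main results}\label{sec:main}

Besides $\f=(\f_r)_{r\ge0}$ we use two more sequences of variables, $\alpha$ and $\gamma$. Give $z$ degree $1$, and give $\f_r,\alpha_r,\gamma_r$ degree $r+1$. Let $\RR$ be the ring of formal series in these variables over $\mathbb{Q}[v,x,y]$, with convergence defined by the degree. A \emph{weight sequence} is a sequence $\beta=(\beta_r)_{r\ge0}$ in $\RR$ such that all terms of $\beta_r$ have degree greater than $r$. Weight sequences may be substituted for $\f,\alpha,\gamma$ in any element of $\RR$. For $\theta\in\RR$, define the weight sequence $R_\theta\beta$ by
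\[
(R_\theta\beta)_r=\sum_{j\ge0}\theta^j\beta_{r+j}.
\]
With $\xi_s$ as in \eqref{xi}, put
\begin{equation}\label{notation}
\theta_s=1-\xi_s,\qquad \rho_s=\frac{\xi_s}{1-z\theta_s},\qquad
\beta^{(s)}_r=\sum_{j\ge0}\beta_{r+j}\,h_j(\theta_0,\dots,\theta_{s-1}).
\end{equation}
Thus $\beta^{(0)}=\beta$, $\beta^{(s+1)}=R_{\theta_s}\beta^{(s)}$ and $\xi_s=\f^{(s)}_0$. It follows that
\begin{equation}\label{diff}
\beta^{(s+1)}_r=\beta_r^{(s)}+\theta_s\beta^{(s+1)}_{r+1},\qquad\text{and in particular}\qquad
\theta_{s+1}=\theta_s\bigl(1-\f_1^{(s+1)}\bigr).
\end{equation}
Let $\tau$ be the substitution $(\alpha,\gamma,\f)\mapsto(\alpha^{(1)},\gamma^{(1)},\f^{(1)})$ on $\RR$. By induction, $\tau^s$ substitutes $(\alpha^{(s)},\gamma^{(s)},\f^{(s)})$. So $\tau$ raises the index of each of $\xi_s,\theta_s,\rho_s$ by one.

To pass from the $z_i$ to multiplicities we use the classical umbral device of turning exponents into subscripts. Let $g$ be a power series in $z_0,\dots,z_k$, and let $\beta,\dots,\beta'$ be a list of $k$ weight sequences. Define $\langle g\mid\beta,\dots,\beta'\rangle$ by linearity from
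\[
z_0^{r_0}z_1^{r_1}\cdots z_k^{r_k}\longmapsto z^{r_0}\beta_{r_1}\cdots\beta'_{r_k}.
\]
We write $\beta^{\times j}$ for $j$ copies of $\beta$ in the list. If $\beta$ is the $i$th member of the list, then:
\begin{enumerate}
\item[(a)] if $g$ does not involve $z_i$, this member contributes the factor $\beta_0$;
\item[(b)] dividing $g$ by $1-\theta z_i$ amounts to replacing this member by $R_\theta\beta$;
\item[(c)] multiplying $g$ by $z_i$ amounts to replacing this member by $(\beta_{r+1})_{r\ge0}$.
\end{enumerate}

We start with the case $v=x=1$. Let
\[
B(\f)=\sum_{a\ge0}\langle A_a\mid\f^{\times a}\rangle,\qquad
N(\f)=\sum_{k\ge0}\langle C_k\mid\f^{\times k}\rangle,\qquad
E(\f)=\sum_{k\ge0}\langle S_k\mid\f^{\times k}\rangle=\frac{yz}{1-y\f_1}.
\]
Thus $1+B(\f)$ is $G$ at $v=x=1$.

\begin{lemma}\label{lemBN}
We have $N(\f)=\theta_0E(\f)+\xi_0B(\f)$ and $(1-z\theta_0)B(\f)=N(\f^{(1)})$.
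\end{lemma}

\begin{proof}
The first equation follows from \eqref{AC} and (a). For the second, put
\[
L_\f(X)=\sum_{k\ge0}\Bigl\langle\frac{C_k}{\lambda_0\cdots\lambda_k}\Bigm|\f^{\times k}\Bigr\rangle .
\]
In each degree this is a polynomial in $X$. By (b),
\begin{equation}\label{L}
L_\f(X)=\frac{N(R_{1-X}\f)}{1-z(1-X)}.
\end{equation}
Now apply Lemma~\ref{key} with $\ell=0$ and write $a=k+n$. The $k$th term does not involve $z_{k+1},\dots,z_{k+n}$, so (a) gives
\begin{equation}\label{BL}
B(\f)=\sum_{n\ge0}\f_0^n\,[X^n]L_\f(X)=L_\f(\f_0).
\end{equation}
Together with \eqref{L}, this is the second equation.
\end{proof}

Lemma~\ref{lemBN} says that $N=\theta_0E+\rho_0\,\tau N$. All terms of $\rho_0\cdots\rho_{s-1}$ have degree at least $s$, so we may iterate. This proves the next theorem.

\begin{theorem}\label{thmN}
We have
\begin{align}
N(\f)&=\sum_{s\ge0}\frac{yz\,\theta_s}{1-y\f_1^{(s)}}\,\rho_0\cdots\rho_{s-1},\label{Nform}\\
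B(\f)&=\sum_{s\ge0}\frac{yz\,\theta_{s+1}}{1-y\f_1^{(s+1)}}\cdot\frac{\xi_1\cdots\xi_s}{\prod_{j=0}^s(1-z\theta_j)}.\label{Bform}
\end{align}
\end{theorem}

To deduce \eqref{Mform}, put $y=1$ in \eqref{Bform}. By \eqref{diff}, the first fraction becomes $z\theta_s$. Now replace each power $z^r$ by $\f_r$. This turns $z/\prod_{j=0}^s(1-z\theta_j)$ into $\f_1^{(s+1)}$, and $\theta_s\f_1^{(s+1)}=\xi_{s+1}-\xi_s$. Therefore
\[
M=1+\sum_{s\ge0}(\xi_{s+1}-\xi_s)\,\xi_1\cdots\xi_s=\sum_{s\ge0}(1-\xi_s)\,\xi_1\cdots\xi_s .
\]

To include the last letter, we must weight the letters below it differently from those above it. So we define
\[
K(\alpha,\gamma,\f)=\sum_{1\le\ell\le k}\bigl\langle C_k\bigm|\alpha^{\times(\ell-1)},\gamma,\f^{\times(k-\ell)}\bigr\rangle .
\]

\begin{lemma}\label{lemK}
We have $K=f+\rho_0\,\tau K$, where
\begin{equation}\label{f}
f=\gamma_0\,\frac{N(\alpha)-\rho_0N(\alpha^{(1)})-\theta_0E(\alpha)}{\alpha_0-\f_0}+\frac{y\,\theta_0\gamma_1E(\alpha)}{1-y\f_1}.
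\end{equation}
In particular, the division by $\alpha_0-\f_0$ is exact in $\RR$.
\end{lemma}

\begin{proof}
We treat the three terms of $C_k=S_k-S_{k-1}+A_{k-1}$ in turn. The terms $S_k$ contribute
\[
J=\frac{y\gamma_1E(\alpha)}{1-y\f_1}.
\]
The terms $-S_{k-1}$ contribute $-\f_0J$ for $\ell<k$, and $-\gamma_0E(\alpha)$ for $\ell=k$.

By Lemma~\ref{key},
\[
A_{k-1}=\sum_{j+n=k-1}[X^n]\frac{C_j}{\lambda_0\cdots\lambda_j},
\]
and the summand does not involve the $n+1$ variables $z_{j+1},\dots,z_k$. Suppose first that $\ell\le j$. Then these variables give the factor $\f_0^{n+1}$. Summing over $n$ sets $X=\f_0$ and leaves one factor $\f_0$. By (b), these terms contribute $\rho_0K(\alpha^{(1)},\gamma^{(1)},\f^{(1)})=\rho_0\,\tau K$.

If $\ell>j$, then $z_1,\dots,z_j$ all receive the sequence $\alpha$. Summed over the $n+1$ positions of $\ell$, the missing variables give the factor
\[
\gamma_0\sum_{i=0}^n\alpha_0^i\f_0^{n-i}=\gamma_0\,\frac{\alpha_0^{n+1}-\f_0^{n+1}}{\alpha_0-\f_0}.
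\]
By \eqref{L} and \eqref{BL}, these terms contribute
\[
\gamma_0\,\frac{\alpha_0L_\alpha(\alpha_0)-\f_0L_\alpha(\f_0)}{\alpha_0-\f_0}
=\gamma_0\,\frac{\alpha_0B(\alpha)-\rho_0N(\alpha^{(1)})}{\alpha_0-\f_0}.
\]
Finally, Lemma~\ref{lemBN} gives $\alpha_0B(\alpha)-(\alpha_0-\f_0)E(\alpha)=N(\alpha)-\theta_0E(\alpha)$. So the contributions add up to $f+\rho_0\,\tau K$.
\end{proof}

Iterating Lemma~\ref{lemK}, we obtain
\begin{equation}\label{Kform}
K=\sum_{s\ge0}\rho_0\cdots\rho_{s-1}\,\tau^sf .
\end{equation}

Let $W(y)$ be $G-1$ at $x=1$. The staircases contribute $E(v\f)$ to $W(y)$. The other sequences ending in $0$ contribute $zB(\f)$, since $F_{a,0}=z_0A_a$. For the remaining sequences we use \eqref{system} and Lemma~\ref{key}, and sum over $n=a-k$ as in \eqref{BL}:
\[
\sum_{1\le\ell\le a}v^\ell\langle z_\ell H_{a,\ell}\mid\f^{\times a}\rangle
=\sum_{1\le\ell\le k}v^\ell\Bigl\langle\frac{z_\ell\,C_k}{\prod_{i=\ell}^k(1-\theta_0z_i)}\Bigm|\f^{\times k}\Bigr\rangle .
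\]
Put $\f^+=(\f^{(1)}_{r+1})_{r\ge0}$. By (b) and (c),
\begin{equation}\label{WK}
W(y)=E(v\f)+zB(\f)+K\bigl(v\f,v\f^+,\f^{(1)}\bigr).
\end{equation}
Substituting $(v\f,v\f^+,\f^{(1)})$ for $(\alpha,\gamma,\f)$ raises the indices of the $\xi_j,\theta_j,\rho_j$ by one. For $s\ge1$, it sends $\gamma^{(s-1)}_r$ to $v\f^{(s)}_{r+1}$ and $\alpha^{(s-1)}$ to $v\bff^{(s)}$, where
\begin{equation}\label{bar}
\bff^{(s)}_r=\sum_{j\ge0}\f_{r+j}\,h_j(\theta_1,\dots,\theta_{s-1}).
\end{equation}

It remains to restore $x$. A sequence beginning with $00$ has $\stair=1$, and arises by putting a $0$ in front of an arbitrary non-empty ascent sequence. Hence the sequences beginning with $01$, which are those with $\run=1$, are counted by $W(y)-yz-yzW(1)$. The sequences with $\run=r\ge2$ arise from these by putting $r-1$ zeros in front, which resets $\stair$ to $1$. The non-empty sequences with $\run=0$ contribute $yz/(1-z)$. Combining this with \eqref{Kform} and \eqref{WK}, we arrive at our main result.

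\begin{theorem}\label{main}
The series \eqref{Gdef} is
\[
G=1+\frac{yz}{1-z}+x\bigl(W(y)-yz-yzW(1)\bigr)+\frac{x^2yz}{1-xz}\bigl((1-z)W(1)-z\bigr),
\]
where, in the notation of \eqref{xi}, \eqref{notation} and \eqref{bar},
\begin{align*}
W(y)={}&E(v\f)+zB(\f)+\sum_{s\ge1}\rho_1\cdots\rho_{s-1}\,\frac{vy\,\theta_s\,\f_2^{(s)}E(v\bff^{(s)})}{1-y\f_1^{(s)}}\\
&+\sum_{s\ge1}\rho_1\cdots\rho_{s-1}\;v\f_1^{(s)}\,
\frac{N(v\bff^{(s)})-\rho_sN(v\bff^{(s+1)})-\theta_sE(v\bff^{(s)})}{v\bff^{(s)}_0-\xi_s}.
\end{align*}
Here $E(\beta)=yz/(1-y\beta_1)$, the series $B(\f)$ is the sum \eqref{Bform}, and $N(\beta)$ is the sum \eqref{Nform} with $\beta$ in place of $\f$ throughout, also in \eqref{xi}.
\end{theorem}

The denominators $v\bff_0^{(s)}-\xi_s$ have lowest term $(v-1)\f_0$, so they are non-zero, and the divisions are exact by Lemma~\ref{lemK}.

\section{Special cases and bounded multiplicities}\label{sec:spec}

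\paragraph{Distinct letters.}
Let $\f_0=u$ and $\f_r=udt^r$ for $r\ge1$, so that $d$ marks the distinct non-zero letters. Put $\delta_s=\prod_{j<s}(1-t\theta_j)$. Then $\f_r^{(s)}=udt^r/\delta_s$ for $r\ge1$, and $\xi_s=u(1-d)+ud/\delta_s$. Hence $\delta_{s+1}=q\delta_s+udt$ with $q=1-t(1-u+ud)$, and so
\[
\delta_s=\frac{ud+(1-u)q^s}{1-u+ud},\qquad \theta_s=\frac{(1-u)q^s}{\delta_s}.
\]
Theorem~\ref{thmN} now gives the distribution found in \cite{FJLYZ}, and Theorem~\ref{main} adds $\last$ and $\run$ to it.

\paragraph{The series of Kitaev and Remmel.}
Let also $d=1$. Then $\delta_s=u+(1-u)(1-t)^s$ is the polynomial used in \cite{KR}, and $\xi_s=u/\delta_s$. For $y=1$, with $zt$ in place of $z$, formula \eqref{Bform} becomes
\[
\sum_{s\ge0}\frac{zt(1-u)u^s(1-t)^s}{\delta_s\prod_{j=0}^s\bigl(u+(1-u)(1-zt)(1-t)^j\bigr)},
\]
which is \cite[Theorem 6]{KR}. We can also see why \eqref{KRG} needs only single sums. If $\gamma=\kappa(\alpha-\f)$ for a scalar $\kappa$, then the sum over $\ell$ in the definition of $K$ telescopes, and $K=\kappa(N(\alpha)-N(\f))$. In the present case $v\f^+=\kappa(v\f-\f^{(1)})$ with $\kappa=vt/(v\delta_1-1)$. So \eqref{WK} reduces to
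\[
W(y)=E(v\f)+zB(\f)+\frac{vt}{v\delta_1-1}\bigl(N(v\f)-N(\f^{(1)})\bigr).
\]

\paragraph{Indistinguishable elements.}
Two elements of a poset are \emph{indistinguishable} if they have the same strict up-set and the same strict down-set. By \cite{DKRS}, the classes of indistinguishable elements correspond to the maximal blocks of equal adjacent letters. Call an ascent sequence \emph{primitive} if all these blocks have length one. As in \cite{DKRS}, every ascent sequence arises from a unique primitive one by repeating letters. This keeps $\asc$ and $\last$, and replaces $z_i$ by $z_i/(1-z_i)$. The inverse substitution is $z_i\mapsto z_i/(1+z_i)$. Therefore
\[
z\mapsto\frac{z}{1+z},\qquad \f_0\mapsto\f_0,\qquad \f_r\mapsto\sum_{j\ge r}(-1)^{j-r}\binom{j-1}{r-1}\f_j\quad(r\ge1)
\]
turns $W(1)$ into the same generating function for primitive sequences. The letters may then be repeated with any weights on the block lengths, which gives the distributions studied in \cite{DKRS}.

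\paragraph{Bounded multiplicities.}
Taking $\f_r=ut^r$ for $r\le k$ and $\f_r=0$ for $r>k$ in \eqref{Mform} and \eqref{diff} gives the following.

\begin{corollary}\label{bounded}
Let $k\ge1$, and define polynomials $\theta_s$ in $t$ and $u$ by
\[
\theta_0=1-u,\qquad \theta_{s+1}=\theta_s\Bigl(1-u\sum_{r=1}^kt^r\,h_{r-1}(\theta_0,\dots,\theta_s)\Bigr).
\]
Then
\[
1+\sum_wt^{\length(w)}u^{\asc(w)+1}=\sum_{s\ge0}\theta_s\prod_{i=1}^s(1-\theta_i),
\]
where $w$ ranges over the non-empty ascent sequences in which no letter occurs more than $k$ times.
\end{corollary}

For $000$-avoiding sequences the recursion is $\theta_{s+1}=\theta_s\bigl(1-ut-ut^2(\theta_0+\dots+\theta_s)\bigr)$. The terms with $s\le3$ give
\[
1+(t+t^2)u+(t^2+3t^3+2t^4)u^2+(t^3+7t^4+11t^5+6t^6)u^3+O(u^4).
\]
Here $2t^4u^2$ counts $0011$ and $0110$, and $7t^4u^3$ counts $0012$, $0101$, $0102$, $0112$, $0120$, $0121$ and $0122$. Together with $0123$, these are the ten $000$-avoiding sequences of length $4$.

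\section{Counting \tpt-free posets by size and multiplicities}\label{sec:size}

To forget the number of ascents we must put $\f_0=1$. Then every $\theta_s$ vanishes, so this cannot be done term by term in the sums of Section~\ref{sec:main}. The same difficulty arises in \cite{BCDK,KR}. We remove it for all our series by one resummation.

Give $z$ \emph{length} $1$, and give $\f_r,\alpha_r,\gamma_r$ length $r$. Let $\LL\subset\RR$ be the ring of series that have finitely many terms of each length. It contains $B$, $M$ and $K$. In an element of $\LL$ we may substitute numbers for $\f_0,\alpha_0,\gamma_0$. Define
\[
\eta_s=\frac{\xi_s}{\theta_s},\qquad Tg=\eta_0\,(\tau g-g).
\]
By \eqref{diff}, $\tau\beta_r=\beta_r+\theta_0\beta^{(1)}_{r+1}$ for $\beta\in\{\alpha,\gamma,\f\}$. Hence, for a monomial $g$ of length $n$, the difference $\tau g-g$ is $\theta_0$ times an element of $\LL$ whose terms have length greater than $n$. So $T$ maps $\LL$ to itself, and all terms of $T^ng$ have length at least $n$ for $g\in\LL$.

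The powers of $T$ are explicit. Expanding $(\eta_0\tau-\eta_0)^n$ and moving each $\tau$ to the right by means of $\tau\eta_j=\eta_{j+1}\tau$, we find
\begin{equation}\label{Tn}
T^ng=\sum_{s=0}^n(-1)^{n-s}\,\eta_0\cdots\eta_{s-1}\,h_{n-s}(\eta_0,\dots,\eta_s)\,\tau^sg .
\end{equation}

\begin{lemma}\label{resum}
Suppose that $Z\in\LL$ and $g\in\RR$ satisfy $(1-z\theta_0)Z=\theta_0g+\xi_0\,\tau Z$. Then $g\in\LL$ and $Z=\sum_{n\ge0}(1-z)^{-n-1}T^ng$. The same holds with $0$ in place of $z$.
\end{lemma}

\begin{proof}
Subtracting $\xi_0Z$ and dividing by the unit $\theta_0$ of $\RR$ gives $(1-z)Z=g+TZ$. So $g\in\LL$. The operator $T$ commutes with multiplication by $z$ and raises lengths, so we may iterate.
\end{proof}

By Lemma~\ref{lemBN}, $(1-z\theta_0)B=\theta_1E(\f^{(1)})+\tau(\xi_0B)$, and $\theta_1=\theta_0(1-\f_1^{(1)})$. So Lemma~\ref{resum} applies to $Z=\xi_0B$. By \eqref{Mform}, $M=\theta_0+\tau(\xi_0M)$, so it applies to $Z=\xi_0M$ with $0$ in place of $z$. By Lemma~\ref{lemK}, it applies to $Z=K$. We conclude as follows.

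\begin{theorem}\label{size}
With $T^n$ given by \eqref{Tn} and $f$ by \eqref{f},
\begin{gather*}
\f_0B(\f)=\sum_{n\ge0}\frac{yz}{(1-z)^{n+1}}\,T^n\Biggl(\f_0\,\frac{1-\f_1^{(1)}}{1-y\f_1^{(1)}}\Biggr),\qquad
\f_0M=\sum_{n\ge0}T^n\f_0,\\
K=\sum_{n\ge0}\frac{1}{(1-z)^{n+1}}\,T^n\Bigl(\frac{1-z\theta_0}{\theta_0}\,f\Bigr).
\end{gather*}
In each sum, the $n$th term lies in $\LL$ and has only terms of length at least $n$. Hence $\f_0=1$ may be substituted term by term.
\end{theorem}

The substitution in \eqref{WK} preserves $\LL$ and does not lower lengths. So Theorem~\ref{size} also gives $G$ in a form that allows $\f_0=1$.

Let us evaluate the terms for $\f_r=ut^r$. Here $\tau$ acts by $u\mapsto u/\delta_1$, and $\xi_s=u/\delta_s$. Thus
\[
T(\xi_0\cdots\xi_n)=\xi_0\cdots\xi_{n+1}\,\frac{1-\xi_0/\xi_{n+1}}{1-u}=\xi_0\cdots\xi_{n+1}\bigl(1-(1-t)^{n+1}\bigr).
\]
It follows that $T^n\f_0=\xi_0\cdots\xi_n\prod_{i=1}^n(1-(1-t)^i)$. At $u=1$ every $\xi_s$ equals $1$. So for $u=y=1$, with $zt$ in place of $z$, the formulas for $M$ and $1+B$ become \eqref{fish} and \eqref{KRP}, term by term.

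\section{Counting \tpt-free posets by the sizes of all levels}\label{sec:levels}

For $i\ge1$, the number $m_i$ is in general not the size of level $i$, because the third rule of Section~\ref{sec:seq} moves elements up. Level sizes are easier to handle. For them an inclusion--exclusion suffices, in the spirit of the sieves of Eriksen and Sj\"ostrand~\cite{ES} and Hannah~\cite{Han}.

Suppose that level $i$ of $P$ has $r_i$ elements, $k_i$ of which are maximal. Then $r_0=\min(P)$, and $k_0=\iso(P)$ is the number of isolated elements. Take variables $\zeta$ and $\omega_{r,k}$, for $r\ge1$ and $0\le k\le r$, and let
\[
\Lambda=\sum_{P\ne\emptyset}v^{\minmax(P)}z^{\min(P)}\zeta^{\iso(P)}\prod_{i=1}^{\levels(P)}\omega_{r_i,k_i}.
\]
This refines the enumeration by minimal and maximal elements in \cite{Jel}. Put $\mu(n,j)=[X^j](1-X)^{-n}$ and
\[
U_n=\sum_{r,k}\mu(n,r-k)\,\omega_{r,k},\qquad V_n=\sum_{r}\mu(n,r)\,\omega_{r,0},\qquad
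Q_n=\frac1{1+U_n}\prod_{i=0}^{n-1}\frac{U_i}{1+U_i}.
\]

\begin{theorem}\label{levels}
Let $\Lambda_0=\zeta z/(1-\zeta z)$. Then
\[
\Lambda=\Lambda_0\sum_{n\ge0}\frac{Q_n}{(1-z)^n}
+\sum_{0\le j\le n}\frac{z}{(1-z)^{n+1}}\cdot\frac{vQ_j(U_j-V_j)}{1+vV_j}\prod_{i=j+1}^n\frac{vV_i}{1+vV_i}.
\]
With the additional weight $x^{\lds(P)}$, the series is $\Lambda_0+\dfrac{x(1-z)}{1-xz}(\Lambda-\Lambda_0)$.
\end{theorem}

\begin{proof}
Let $a=\levels(P)$ and $D_{a+1}=P$. Let $b_{ij}$ be the number of elements of level $i$ in $D_{j+1}\setminus D_j$. The map $P\mapsto(b_{ij})_{0\le i,j\le a}$ is a bijection onto the upper triangular matrices of non-negative integers with no zero row or column; see \cite{Fish,Jel}. Row $i$ has sum $r_i$ and last entry $k_i$.

The last column is non-zero whenever the last row is. We apply inclusion--exclusion to the other columns. Each of them is declared either free, with sign $+1$, or zero, with sign $-1$. Let the \emph{state} of row $i$ be the number of free columns among $i,\dots,a-1$. A non-zero row $i\ge1$ in state $n$ has total weight $U_n$, and weight $V_n$ if its last entry must be $0$. For row $0$ in state $n$, the weight is $(1-z)^{-n}-1$ if the last entry is $0$, and $\Lambda_0(1-z)^{-n}$ if it is not.

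Read the rows from the bottom up. The first state is $0$. From one row to the next, the state either rises by one, with sign $+1$, or stays the same, with sign $-1$. Let $\ell=\minmax(P)$, so that row $\ell$ is the last one read whose final entry is non-zero. The rows read before it are subject to no further condition. Let $q_n$ be their total signed weight, including the sign of the step to row $\ell$, when row $\ell$ has state $n$. Then $q_0=1-U_0q_0$ and $q_n=U_{n-1}q_{n-1}-U_nq_n$, so $q_n=Q_n$. The case $\ell=0$ now gives the first sum.

For $\ell\ge1$, give each of the rows $\ell,\dots,1$ a factor $v$. Let $p_n$ be the total signed weight of the rows $a,\dots,1$ when row $1$ has state $n$, and let $p_{-1}=0$. Separating $\ell=1$ from $\ell>1$ gives
\[
p_n=vQ_n(U_n-V_n)+vV_n(p_{n-1}-p_n).
\]
Row $0$ then multiplies $p_n$ by $(1-z)^{-n-1}-(1-z)^{-n}=z(1-z)^{-n-1}$. Solving the recurrence gives the second sum.

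Finally, $\Lambda_0$ counts the antichains. For any other poset, $\lds(P)=b_{00}$ is an arbitrary positive integer, which enters the weight only through the factor $z^{b_{00}}$.
\end{proof}

\section{Right-to-left minima}\label{sec:rmin}

An entry of a word is a \emph{right-to-left minimum} if it is strictly smaller than all later entries. Jin and Schlosser~\cite{JS} proved that $\stair$ and $\rmin$ have a symmetric joint distribution on ascent sequences with given length and given numbers of ascents, zeros and distinct letters. One might hope that $y$ can equally be read as marking $\rmin$ in \eqref{Bform}. This is false.

Indeed, consider the sequences of length $7$ with four ascents in which $0$ and one other letter occur three times each. Such a sequence consists of three increasing factors, each beginning with $0$. So it is one of
\[
0120101,\quad0120202,\quad0101201,\quad0101301,\quad0101012,\quad0101013,\quad0101014.
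\]
Two of these have $\stair=3$, while three have $\rmin=3$.

Nevertheless, \eqref{system} gives a subtraction-free formula that records the whole set of right-to-left minima and the multiplicity of every individual letter. Let $Y_i=z_i/(1-z_i)$, and let $e_{>j}=e_{j+1}+e_{j+2}+\cdots$, where the $e_k$ are the elementary symmetric polynomials. For $c\le p\le a$, put
\[
\Gamma_c(p,a)=\sum_{n\ge0}\ \sum_{p=a_0<\dots<a_n=a}\ \prod_{i=1}^ne_{>a_i-a_{i-1}}(Y_c,\dots,Y_{a_i}).
\]
The next lemma is an analogue, for a growing alphabet, of Stanley's formula for words with no two equal adjacent letters; see \cite{SW}.

\begin{lemma}\label{hook}
Suppose that \eqref{system} holds for arbitrary series $S_0,S_1,\dots$, and let $A_a=H_{a,0}$. Then
\[
A_a=\sum_{p=0}^aS_p\,\Gamma_0(p,a)\prod_{i=0}^p(1+Y_i).
\]
\end{lemma}

\begin{proof}
Let $A(X)=\sum_aA_aX^a$. For $\ell<a$, equation \eqref{step} reads $H_{a,\ell+1}=(1-z_\ell)H_{a,\ell}+z_\ell H_{a-1,\ell}$. By induction on $\ell$, we get $H_{a,\ell}=[X^a]A(X)\lambda_0\cdots\lambda_{\ell-1}$ for $\ell\le a$. Since $z_\ell=(1-\lambda_\ell)/(1-X)$,
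\[
A_a-S_a=\sum_{\ell=0}^az_\ell H_{a,\ell}=[X^a]\,A(X)\,\frac{1-\lambda_0\cdots\lambda_a}{1-X}.
\]
Let $\Pi=\prod_{i=0}^a(1+Y_i)$. As $\lambda_i=(1+XY_i)/(1+Y_i)$, the last fraction equals $\Pi^{-1}\sum_{j\ge0}X^je_{>j}(Y_0,\dots,Y_a)$, where $e_{>0}=\Pi-1$. Hence
\[
A_a=\Pi S_a+\sum_{j=1}^ae_{>j}(Y_0,\dots,Y_a)\,A_{a-j},
\]
and the lemma follows by iteration.
\end{proof}

An ascent sequence with exactly one zero arises from an arbitrary shorter one by adding $1$ to each letter and putting $0$ in front; see \cite[Section 4]{KR}. So it suffices to treat sequences with at least two zeros.

\begin{theorem}\label{rminthm}
Let $0=c_0<c_1<\dots<c_m$. Consider the ascent sequences $w$ with at least two zeros, $\asc(w)=a$ and $\stair(w)=p+1$, whose right-to-left minima are $c_0,\dots,c_m$. The sum of $\prod_iz_i^{m_i(w)}$ over these sequences is
\[
z_0Y_0\cdots Y_p\sum\Gamma_0(p,q_0)\prod_{j=1}^m\Biggl(Y_{c_j}\,\Gamma_{c_j}(q_{j-1}+1,q_j)\prod_{i=c_j+1}^{q_{j-1}+1}(1+Y_i)\Biggr),
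\]
where the sum is over all $p\le q_0<\dots<q_m=a$ with $c_j\le q_{j-1}+1$ for $1\le j\le m$.
\end{theorem}

\begin{proof}
Cut $w$ after each right-to-left minimum, and let $q_j$ be the number of ascents up to the end of piece $j$. Piece $0$ is $w'0$, where $w'$ is any ascent sequence with $q_0$ ascents and $\stair(w')=p+1$. Taking the coefficient of $y^{p+1}$ in Lemma~\ref{hook}, with the $S_a$ of Section~\ref{sec:seq}, we see that this piece has total weight $z_0Y_0\cdots Y_p\Gamma_0(p,q_0)$.

For $j\ge1$, piece $j$ is $w''c_j$, where $w''$ is a possibly empty word with all letters at least $c_j$. Conversely, pieces of this form give exactly the required minima. The first letter of the piece creates ascent number $b=q_{j-1}+1$, so the piece exists only if $c_j\le b$. Classify the non-empty words $w''$ by their last letter and by the total number of ascents reached. They satisfy \eqref{system} with $z_0=\dots=z_{c_j-1}=0$, with $S_b=1$, and with $S_i=0$ for $i\ne b$. The term $S_b$ accounts for the empty word, and appending $c_j$ to a non-empty $w''$ creates no ascent. By Lemma~\ref{hook}, the piece has total weight $z_{c_j}\Gamma_{c_j}(b,q_j)\prod_{i=c_j}^b(1+Y_i)$. This is the $j$th factor, since $z_i(1+Y_i)=Y_i$.
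\end{proof}

Since $\last(w)=c_m$, Theorem~\ref{rminthm} determines the joint distribution of the five statistics of \cite{JS} together with $\last$ and all multiplicities. Unlike in Theorem~\ref{main}, however, the number of summations is unbounded. We do not know whether $\rmin$ can be added to \eqref{Gdef} with a bounded number of summations.

\end{document}
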